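\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\cm}{\mathcal{M}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Sharp stability for the dyadic maximal operator]{Sharp stability for the Bellman function of the dyadic maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} The extremal sequences for the Bellman function of the dyadic maximal operator on $L^p$ are known to be approximate eigenfunctions. For every $p>1$ and all values of the variables we find the exact modulus of stability in this statement, and the best constants in the corresponding power estimates. We also estimate, with the best constant, the distance of the decreasing rearrangement of a function from the extremal profile.

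\section{Introduction}

The dyadic maximal function of $\phi\in L^1_{\rm loc}(\mathbb R^n)$ at a point $x$ is the supremum of the averages of $|\phi|$ over the dyadic cubes containing $x$. Localized to a cube, it is the model case of the operator
\[
\cm\phi(x)=\sup\Big\{\frac1{\mu(I)}\int_I|\phi|\,d\mu:\ x\in I\in\ct\Big\},
\]
where $(X,\mu)$ is a non-atomic probability space and $\ct$ is a tree (see Section 2). One has
\begin{equation}\label{weak}
\mu(\{\cm\phi>\lambda\})\le\frac1\lambda\int_{\{\cm\phi>\lambda\}}|\phi|\,d\mu\qquad(\lambda>0),
\end{equation}
and consequently, for $p>1$ and $p'=p/(p-1)$, Doob's inequality
\begin{equation}\label{doob}
\|\cm\phi\|_p\le p'\|\phi\|_p .
\end{equation}

Fix $p>1$ and $0<f^p<F$. We call $\phi\ge0$ \emph{admissible} if $\int_X\phi\,d\mu=f$ and $\int_X\phi^p\,d\mu=F$. Melas \cite{M1} computed the Bellman function, that is, the supremum of $\int_X(\cm\phi)^pd\mu$ over admissible $\phi$. It equals
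\[
B=B(f,F)=Fc^p,
\]
where $c=\omega_p(f^p/F)$ is the root in $(1,p')$ of $pc^{p-1}-(p-1)c^p=f^p/F$. For admissible $\phi$ we put
\[
\e(\phi)=1-\frac1B\int_X(\cm\phi)^pd\mu,\qquad
\Delta(\phi)=\frac1B\int_X|\cm\phi-c\phi|^pd\mu .
\]
A sequence of admissible functions is \emph{extremal} if $\e(\phi_n)\to0$.

Nikolidakis \cite{N1} proved that a sequence of admissible $\ct$-good functions is extremal if and only if $\Delta(\phi_n)\to0$. In \cite{N2} he gave a second proof, which does not need $\ct$-goodness; see \cite{N3} for a related result. Melas \cite{M2} obtained a quantitative estimate for $p\ge2$. Stability of \eqref{doob} itself, where $f$ is not prescribed, is studied in weighted spaces by Kami\'nski and Os\k{e}kowski \cite{KO}. The two different exponents that appear below, for $p<2$ and $p>2$, were found for Burkholder's inequality by Ba\~nuelos and Os\k{e}kowski \cite{BO}.

Our aim is to determine exactly how large $\Delta(\phi)$ can be in terms of $\e(\phi)$. We begin with the power estimates.

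\begin{thmA}
Let $\ct$ be any tree and let $\phi$ be admissible.
\begin{enumerate}
\item[i)] If $1<p\le2$, then $\Delta(\phi)\le\Big(\dfrac{2(c-1)}p\,\e(\phi)\Big)^{p/2}$.
\item[ii)] If $p\ge2$ and $\ct$ differentiates $L^1(X,\mu)$, then $\Delta(\phi)\le(c-1)\,\e(\phi)$.
\item[iii)] If $p\ge2$, then $\Delta(\phi)\le(p-1)(c-1)\,\e(\phi)$.
\end{enumerate}
For all $p,f,F$ and $\ct$, the constants in {\rm i)} and {\rm ii)} are best possible, even if $\e(\phi)$ is restricted to be arbitrarily small. The constant in {\rm iii)} is best possible in the class of all trees.
\end{thmA}

The triangle inequality gives $\Delta(\phi)^{1/p}\ge1-(1-\e(\phi))^{1/p}$, so Theorem A contains the characterization of \cite{N1}. To describe the exact modulus we write
\[
\theta=\frac c{p'},\qquad \e_0=\frac{1-c^{1-p}}{\theta},\qquad D(a,b)=a^p-b^p-pb^{p-1}(a-b)\quad(a,b\ge0),
\]
and we define a function $S$ on $[0,\e_0]$ as follows.

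\emph{For $p\ge2$}, let $\Psi(x)=|1-x^{1/(p-1)}|^p-x^{p'}$, let $\widehat\Psi$ be its least concave majorant on $[c^{1-p},1]$, and set
\begin{equation}\label{S1}
S(\e)=1-\e+\widehat\Psi(1-\theta\e).
\end{equation}
We shall see that $\widehat\Psi=\Psi$ when $p=2$ or $p\ge4$. In the remaining cases at most one initial arc of $\Psi$ is replaced by a segment.

\emph{For $1<p<2$}, let $N(s)=s-\theta-(1-\theta)s^p$ and consider the two-point measures
\begin{equation}\label{nuab}
\nu_{a,b}=\frac{N(b)\,\delta_a-N(a)\,\delta_b}{N(b)\,a^p-N(a)\,b^p},\qquad 0\le a<1<b\le c .
\end{equation}
(We use this notation for every $p$.) For $0\le a<1$ let $b(a)$ be the point of $[1,c]$ at which
\begin{equation}\label{Gamma}
\Gamma(a,s)=\frac{(s-1)^p-(1-a)^p+p(1-a)^{p-1}(s-a)}{D(s,a)}
\end{equation}
is largest as a function of $s$. The graph of $S$ consists of the origin and the curve
\begin{equation}\label{S2}
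\e=1-\int d\nu_{a,b(a)},\qquad S=\int|1-s|^p\,d\nu_{a,b(a)}(s),\qquad 0\le a<1 .
\end{equation}
We prove in Section 4 that this does define a function on $[0,\e_0]$. Our main result is the following.

\begin{thmB}
Let $p>1$ and suppose that $\ct$ differentiates $L^1(X,\mu)$. Every admissible $\phi$ satisfies
\[
\Delta(\phi)\le S\big(\min\{\e(\phi),\e_0\}\big).
\]
For every $\e\in[0,\e_0]$ there are admissible $\phi_n$ with $\e(\phi_n)\to\e$ and $\Delta(\phi_n)\to S(\e)$. Moreover, for every $\e>0$,
\begin{equation}\label{modulus}
\sup\{\Delta(\phi):\ \phi\text{ admissible},\ \e(\phi)\le\e\}=\sup\{S(t):\ 0\le t\le\min\{\e,\e_0\}\}.
\end{equation}
For $p\ge2$ the right side equals $S(\min\{\e,\e_0\})$.
\end{thmB}

Thus the modulus of stability, like $B$, does not depend on the (differentiating) tree.

The distribution of an almost extremal function is also almost determined. Let $\phi^*$ be the decreasing rearrangement of $\phi$ on $(0,1]$, and put
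\[
g(t)=\frac fc\,t^{-1+1/c},\qquad \Lambda=\frac{c^p}{(p-1)(c-1)}-(p')^p>0 .
\]
The results of \cite{N2} give $\phi_n^*\to g$ in $L^p$ for extremal sequences, without a rate. We prove the sharp quantitative form.

\begin{thmC}
Let $\ct$ be any tree and let $\phi$ be admissible. Then
\begin{align}
\int_X(\cm\phi)^pd\mu+\Lambda\int_0^1|\phi^*-g|^p\,dt&\le B\qquad\text{if }p\ge2,\label{C1}\\
\int_X(\cm\phi)^pd\mu+\Lambda\int_0^1D(\phi^*,g)\,dt&\le B\qquad\text{if }1<p\le2.\label{C2}
\end{align}
In both inequalities $\Lambda$ is best possible for all $p,f,F$ and $\ct$. For $1<p\le2$ it follows that
\begin{equation}\label{C3}
\|\phi^*-g\|_p^2\le\frac{2F^{2/p-1}}{p(p-1)\Lambda}\,B\,\e(\phi),
\end{equation}
and the power of $\e(\phi)$ in \eqref{C3} is optimal.
\end{thmC}

We do not claim that the constant in \eqref{C3} is optimal when $p<2$.

For Theorems A and B we study the distribution of $c\phi/\cm\phi$ with respect to $(\cm\phi)^pd\mu$. It satisfies three moment conditions, one of which is an inequality from \cite{NM}. Conversely, a variant of the construction of \cite{M1} shows that every finitely supported distribution on $[0,c]$ satisfying them with equality occurs in the limit. This is in the spirit of Rogers' description \cite{R} of the joint law of a martingale and its maximum. The resulting moment problem is solved by the classical method of touching majorants \cite{KS}. For Theorem C we pass to the Hardy operator and prove Hardy inequalities for the remainder $D$. The use of such convexity remainders is familiar from \cite{FS}, and stability of Hardy's inequality on the half-line is considered in \cite{L}.

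\section{Preliminaries}

We use the setting of \cite{M1}.

\begin{Def}
A tree on $(X,\mu)$ is a family $\ct=\bigcup_{m\ge0}\ct_{(m)}$ of sets of positive measure with the following properties: $\ct_{(0)}=\{X\}$; the family $\ct_{(m+1)}$ is obtained by partitioning each member of $\ct_{(m)}$ into at least two and at most countably many sets; and $\sup_{I\in\ct_{(m)}}\mu(I)\to0$.
\end{Def}

We say that $\ct$ differentiates $L^1(X,\mu)$ if the averages of any integrable $\phi$ over the sets $I\in\ct_{(m)}$ containing $x$ tend to $\phi(x)$ for a.e.\ $x$. This holds for the dyadic cubes. We use it only through its consequence $|\phi|\le\cm\phi$ a.e. We need the following two known results, in which $\ch\psi(t)=\frac1t\int_0^t\psi$.

\begin{lem}[\cite{M1}]\label{split}
If $I\in\ct$ and $0<\eta<1$, there is a family $\mathcal F(I)\subseteq\ct$ of pairwise disjoint subsets of $I$ of total measure $(1-\eta)\mu(I)$.
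\end{lem}

\begin{thm}[\cite{NM}]\label{symm}
If $\psi\in L^p(0,1]$ is nonnegative and non-increasing, then
\[
\sup\Big\{\int_X(\cm\phi)^pd\mu:\ \phi\ge0,\ \phi^*=\psi\Big\}=\int_0^1(\ch\psi)^pdt .
\]
\end{thm}

Throughout we write $\kappa=(p-1)(c-1)\in(0,1)$ and $h(s)=|1-s|^p$. The definitions of $c$ and $\theta$ give
\begin{equation}\label{const}
p\theta=(p-1)c=p-1+\kappa,\qquad cf^p=(1-\kappa)B .
\end{equation}

\begin{lem}\label{D}
Let $a\ge0$ and $b>0$.
\begin{enumerate}
\item[i)] If $p\ge2$, then $D(a,b)\ge|a-b|^p$. If in addition $a\le2b$, then $D(a,b)\ge(p-1)|a-b|^p$.
\item[ii)] If $p\le2$, and $u\ge0$, $v>0$ are functions on a measure space with $\|u\|_p,\|v\|_p\le R$, then
$\|u-v\|_p^2\le\dfrac{2R^{2-p}}{p(p-1)}\displaystyle\int D(u,v)$.
\item[iii)] If $p\le2$, then $D^{1/p}$ is jointly convex on $[0,\infty)\times(0,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Taylor's formula,
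\begin{equation}\label{taylor}
D(a,b)=p(p-1)(a-b)^2\int_0^1(1-t)\big(ta+(1-t)b\big)^{p-2}dt .
\end{equation}

i) The bound $ta+(1-t)b\ge(1-t)b$ gives $D(a,b)\ge(p-1)b^{p-2}(a-b)^2$, which settles the case $a\le2b$. For $a\ge b$ the bound $ta+(1-t)b\ge t(a-b)$ gives $D(a,b)\ge(a-b)^p$.

ii) Put $w=(u+2v)/3$, so that $\|w\|_p\le R$. Jensen's inequality in \eqref{taylor} gives $D(u,v)\ge\frac{p(p-1)}2(u-v)^2w^{p-2}$. H\"older's inequality gives $\|u-v\|_p^2\le\|w\|_p^{2-p}\int(u-v)^2w^{p-2}$.

iii) The function $x^2/z$ is jointly convex and decreases in $z>0$, and $y^{2-p}$ is concave. Hence $x^2y^{p-2}$ is jointly convex, and by \eqref{taylor} so is $D$. Since $D\ge0$ is homogeneous of degree $p$, the function $D^{1/p}$ is the Minkowski functional of the convex set $\{D\le1\}$.
\end{proof}

The next lemma allows us to satisfy the two integral conditions only in the limit.

\begin{lem}\label{fix}
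If $\phi_n\ge0$, $\int\phi_n\to f$ and $\int\phi_n^p\to F$, then there are admissible $\tilde\phi_n$ with $\|\tilde\phi_n-\phi_n\|_p\to0$. Hence also $\|\cm\tilde\phi_n-\cm\phi_n\|_p\to0$.
\end{lem}

\begin{proof}
Multiplying by constants that tend to $1$, we may assume $\int\phi_n=f$. Since $f<F^{1/p}$, there are $\sigma_n\in(0,1)$ with $\sigma_n\to0$ and $(1-\sigma_n)\|\phi_n\|_p+\sigma_nf\le F^{1/p}$. Let $(E_x)_{0<x\le1}$ be increasing sets with $\mu(E_x)=x$. The function
\[
(1-\sigma_n)\phi_n+\sigma_nfx^{-1}\chi_{E_x}
\]
has integral $f$. Its $L^p$ norm is continuous in $x$, is at most $F^{1/p}$ at $x=1$, and tends to infinity as $x\to0$. So it is admissible for some $x$; call it $\tilde\phi_n$. As $(a+b)^p\ge a^p+b^p$, the integral of the $p$-th power of the second summand is at most $F-(1-\sigma_n)^p\int\phi_n^p$, which tends to $0$. The last assertion follows from sublinearity and \eqref{doob}.
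\end{proof}

\section{Reduction to a problem of moments}

For admissible $\phi$, let $\nu_\phi$ be the image of the measure $B^{-1}(\cm\phi)^pd\mu$ under the map $s=c\phi/\cm\phi$. Then $\Delta(\phi)=\int h\,d\nu_\phi$. If $\ct$ differentiates $L^1(X,\mu)$, then $\nu_\phi$ is carried by $[0,c]$.

\begin{lem}\label{nec}
With $\e=\e(\phi)$, the measure $\nu=\nu_\phi$ satisfies
\begin{equation}\label{mom}
\int d\nu=1-\e,\qquad\int s^p\,d\nu=1,\qquad\int s\,d\nu\ge1-\theta\e .
\end{equation}
Every positive measure on $[0,\infty)$ satisfying \eqref{mom} satisfies
\begin{equation}\label{rem}
\int D(s,1)\,d\nu\le\kappa\e,
\end{equation}
with equality if equality holds in \eqref{mom}.
\end{lem}

\begin{proof}
The two equalities are immediate. As in \cite{NM}, we use $\cm\phi\ge f$, \eqref{weak} and Fubini's theorem to get
\[
\int(\cm\phi)^p=f^p+\int_f^\infty p\lambda^{p-1}\mu(\{\cm\phi>\lambda\})\,d\lambda
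\le f^p+p'\int\phi\big((\cm\phi)^{p-1}-f^{p-1}\big).
\]
That is,
\begin{equation}\label{NMineq}
p\int\phi\,(\cm\phi)^{p-1}d\mu\ge(p-1)\int(\cm\phi)^pd\mu+f^p .
\end{equation}
Multiplying by $c/B$ and using \eqref{const}, we obtain $p\int s\,d\nu\ge p\theta(1-\e)+1-\kappa=p(1-\theta\e)$. Finally, $D(s,1)=s^p+(p-1)-ps$ has integral at most $(p\theta-p+1)\e=\kappa\e$.
\end{proof}

Let $\cp(\e)$ be the set of finitely supported positive measures on $[0,c]$ for which \eqref{mom} holds with equality. We now prove a converse of Lemma \ref{nec}.

\begin{lem}\label{suf}
Let $\ct$ be any tree and let $\nu\in\cp(\e)$. There are admissible $\phi_n$ with $\e(\phi_n)\to\e$ and $\Delta(\phi_n)\to\int h\,d\nu$.
\end{lem}

\begin{proof}
Let $\pi$ be the distribution of $s/c$ under $\nu/(1-\e)$. It is a probability measure on $[0,1]$, with mean $\tau=(1-\theta\e)/(c(1-\e))$. By \eqref{const},
\begin{equation}\label{tau}
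p\tau-p+1=\frac{1-\kappa}{c(1-\e)}=\frac{f^p}{B(1-\e)}>0 .
\end{equation}
Fix a small $\eta>0$ and put $\lambda=(1-\eta\tau)/(1-\eta)\ge1$. Using Lemma \ref{split}, define $\mathcal S_0=\{X\}$ and $\mathcal S_{k+1}=\bigcup_{I\in\mathcal S_k}\mathcal F(I)$. Let $X_k$ be the union of the members of $\mathcal S_k$. The sets $A_I=I\setminus X_{k+1}$, where $I\in\mathcal S_k$ and $k\ge0$, partition $X$ up to a null set, and $\mu(A_I)=\eta\mu(I)$.

Since $\mu$ is non-atomic, there is a function $\xi:X\to[0,1]$ that has distribution $\pi$ on every $A_I$, with respect to normalized measure. Put
\[
Y=f\lambda^k\ \text{ on }X_k\setminus X_{k+1},\qquad \phi=\xi Y .
\]
The average of $\phi$ over any $I\in\mathcal S_k$ is
\[
\sum_{j\ge0}\eta(1-\eta)^j\,\tau f\lambda^{k+j}=f\lambda^k .
\]
In particular $\int\phi=f$ and $\cm\phi\ge Y$ a.e.

Let $x\in X_k\setminus X_{k+1}$ and $x\in J\in\ct$. Each member of $\mathcal S_{k+1}$ is contained in $J$ or disjoint from it, and $\phi\le f\lambda^k$ outside $X_{k+1}$. So the average of $\phi$ over $J$ is at most $f\lambda^{k+1}$. Thus
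\begin{equation}\label{YM}
Y\le\cm\phi\le\lambda Y\quad\text{a.e.}
\end{equation}

Now let $\eta\to0$. Then $\lambda\to1$ and $(1-\eta)\lambda^p=1-(p\tau-p+1)\eta+O(\eta^2)$. By \eqref{tau},
\[
\int Y^pd\mu=\frac{\eta f^p}{1-(1-\eta)\lambda^p}\longrightarrow B(1-\e).
\]
Since $\xi$ and $Y$ are independent,
\[
\int\phi^pd\mu\to Bc^{-p}\int s^pd\nu=F,\qquad\int|Y-c\phi|^pd\mu\to B\int h\,d\nu .
\]
By \eqref{YM}, $\|\cm\phi-Y\|_p\to0$. Lemma \ref{fix} completes the proof.
\end{proof}

We record some facts about the measures \eqref{nuab}. The function $N$ is strictly concave, and
\[
N(1)=0,\qquad N'(1)=\kappa,\qquad N(c)=\frac cp\Big(1-\frac{f^p}F\Big)>0 .
\]
So $N<0$ on $[0,1)$ and $N>0$ on $(1,c]$, and $\nu_{a,b}$ is a positive measure. It satisfies $\int s^pd\nu_{a,b}=1$ and $\int N\,d\nu_{a,b}=0$. Therefore
\begin{equation}\label{two}
\nu_{a,b}\in\cp(\e),\qquad\text{where}\quad\e=1-\int d\nu_{a,b}=\frac1\kappa\int D(s,1)\,d\nu_{a,b}>0 .
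\end{equation}
Since $s^p\le c^{p-1}s$ on $[0,c]$, we have $1\le c^{p-1}(1-\theta\e)$. This says that $\e\le\e_0$, and equality holds for $\nu_{0,c}$.

\begin{proof}[Proof of Theorem A]
The three inequalities follow from \eqref{rem} for $\nu_\phi$ and Lemma \ref{D}. For i) take $u=s$, $v=1$ and $R=1$ in $L^p(\nu_\phi)$. For ii) note that $s\le c<p'\le2$.

For the sharpness of i), take $\nu=\nu_{1-\sigma,1+\sigma}$ with $\sigma\to0$. By \eqref{two}, $\kappa\e\sim\frac{p(p-1)}2\sigma^2$, while $\int h\,d\nu=(1-\e)\sigma^p$. Now apply Lemma \ref{suf}.

For ii), take $\nu=\nu_{0,b}$ with $b\downarrow1$. Then $\e\to0$. Since $N(b)\sim\kappa(b-1)$,
\[
\frac{\int h\,d\nu}{\kappa\e}=\frac{N(b)+\theta(b-1)^p}{(p-1)N(b)+\theta D(b,1)}\longrightarrow\frac1{p-1},
\]
and Lemma \ref{suf} applies again.

For iii), consider the tree $\{I\times[0,1]:I\in\ct\}$ on $X\times[0,1]$. In the proof of Lemma \ref{suf} we may take $\xi$ to depend only on the second coordinate. Then $\cm\phi=\cm(\tau Y)$, so \eqref{YM} holds as soon as $\tau\le1$, even if $\xi$ exceeds $1$. Fix $b$ so large that $N(b)<0$, and let $a\downarrow1$ in \eqref{nuab}. The resulting measures are positive and satisfy \eqref{mom} with equality. Also $\e\to0$, $\tau\to1/c<1$, and
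\[
\frac{\int h\,d\nu}{\kappa\e}=\frac{|N(b)|(a-1)^p+N(a)(b-1)^p}{|N(b)|D(a,1)+N(a)D(b,1)}\longrightarrow\frac{(b-1)^p}{D(b,1)} .
\]
The last quotient tends to $1$ as $b\to\infty$.
\end{proof}

The same argument gives the best constants for the stability of \eqref{doob}; compare \cite{KO}.

\begin{cor}
Suppose that $\ct$ differentiates $L^1(X,\mu)$. Let $0\le\phi\in L^p$ and $K=(p'\|\phi\|_p)^p-\|\cm\phi\|_p^p$. Then
\begin{align*}
\|\cm\phi-p'\phi\|_p^p&\le\frac K{p-1}&&(p\ge2),\\
\|\cm\phi-p'\phi\|_p^2&\le\frac{2\,(p'\|\phi\|_p)^{2-p}}{p(p-1)}\,K&&(1<p\le2),
\end{align*}
and both constants are best possible.
\end{cor}

\begin{proof}
By \eqref{NMineq}, $\int D(p'\phi,\cm\phi)\,d\mu\le K$, and Lemma \ref{D} gives the inequalities. For sharpness, use $\nu_{0,b}$ or $\nu_{1-\sigma,1+\sigma}$ with $b$ or $\sigma$ fixed, keep $F$ fixed, and let $f\to0$. Then $c\to p'$ and $\kappa\to1$, and the measures converge to the measure $\nu$ given by \eqref{nuab} with $N(s)=s-1$. Lemma \ref{suf} provides functions with $\int\phi^p=F$ along which
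\[
K\to(p')^pF\int D(s,1)\,d\nu,\qquad\|\cm\phi-p'\phi\|_p^p\to(p')^pF\int h\,d\nu .
\]
Now let $b\downarrow1$ or $\sigma\to0$, as in the previous proof.
\end{proof}

\section{The exact modulus of stability}

\begin{thm}\label{moment}
Let $0\le\e\le\e_0$. Every positive measure $\nu$ on $[0,c]$ satisfying \eqref{mom} has $\int h\,d\nu\le S(\e)$, and equality holds for some $\nu\in\cp(\e)$.
\end{thm}

\begin{proof}
We consider two cases.

i) $p\ge2$. For $s>0$ we have $h(s)-1=s^p\Psi(s^{1-p})$. For $c^{1-p}\le x<1$ write $u=x^{1/(p-1)}\ge1/c$. Then
\begin{equation}\label{Psi}
\Psi'(x)=-p'\big(u+(1-u)^{p-1}u^{2-p}\big)\le-1/\theta .
\end{equation}
Hence $\Psi(x)+x/\theta$ is non-increasing on $[c^{1-p},1]$, and so is its least concave majorant $\widehat\Psi(x)+x/\theta$. It follows that $\widehat\Psi$ is decreasing and $S$ is non-decreasing.

By Lemma \ref{D} i), $h(s)\le D(s,1)/(p-1)$ on $[0,c]$. Equivalently,
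\[
\Psi(x)\le\frac1{p-1}-p'x\qquad(x\ge c^{1-p}),
\]
with equality at $x=1$. So if we extend $\widehat\Psi$ to $x\ge1$ by this affine function, we get a decreasing concave majorant of $\Psi$ on $[c^{1-p},\infty)$. Jensen's inequality for the probability measure $s^pd\nu$ gives
\[
\int h\,d\nu=1-\e+\int_{(0,c]}\Psi(s^{1-p})\,s^pd\nu\le1-\e+\widehat\Psi\Big(\int s\,d\nu\Big)\le S(\e).
\]

To get equality, write
\[
1-\theta\e=m_1x_1+m_2x_2,\qquad\widehat\Psi(1-\theta\e)=m_1\Psi(x_1)+m_2\Psi(x_2),
\]
with $x_i\in[c^{1-p},1]$, $m_i\ge0$ and $m_1+m_2=1$. Put $s_i=x_i^{-1/(p-1)}\in[1,c]$ and
\[
\nu=m_0\delta_0+\sum_{i=1}^2m_is_i^{-p}\delta_{s_i},\qquad m_0=1-\e-\sum_{i=1}^2m_is_i^{-p}.
\]
Then $\theta m_0=\sum_{i=1}^2m_is_i^{-p}N(s_i)\ge0$. Thus $\nu\in\cp(\e)$ and $\int h\,d\nu=S(\e)$.

We also justify the description of $\widehat\Psi$ given in the introduction. By \eqref{Psi}, $\Psi''(x)$ has the sign of
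\[
(p-1)w^{p-2}+(p-2)w^{p-1}-1,\qquad w=1/u-1\in(0,c-1].
\]
This vanishes for $p=2$. For $p>2$ it increases with $w$, so $\Psi$ is convex on an initial interval, possibly empty, and concave afterwards. For $p\ge4$ it is negative, because $w<1/(p-1)$.

ii) $1<p<2$. If $\e=0$, then \eqref{rem} forces $\nu=\delta_1$. Assume $\e>0$.

Fix $a\in[0,1)$. Let $\gamma=\max_{1\le s\le c}\Gamma(a,s)$ and
\[
\ell(s)=h(a)+h'(a)(s-a)+\gamma D(s,a),\qquad e=\ell-h .
\]
Then $e\in C^1[0,c]$ and $e(a)=e'(a)=0$. By \eqref{Gamma}, $e\ge0$ on $[1,c]$, and the zeros of $e$ in this interval are the maximum points of $\Gamma(a,\cdot)$. For $s\ne0,1$,
\[
e''(s)=p(p-1)s^{p-2}\big(\gamma-\rho(s)\big),\qquad\rho(s)=\Big(\frac s{|1-s|}\Big)^{2-p}.
\]
The function $\rho$ increases strictly from $0$ to $\infty$ on $[0,1)$, and decreases strictly from $\infty$ on $(1,c]$. By Taylor's formula $\Gamma(a,1)$ is a weighted mean of $\rho$ over $(a,1)$, so $\gamma>\rho(a)$. Hence there are $t_1\in(a,1)$ and $t_2\in(1,c]$ such that $e$ is strictly convex on $[0,t_1]$, strictly concave on $[t_1,t_2]$, and strictly convex on $[t_2,c]$.

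It follows that $e\ge0$ on $[0,t_1]$ and $e(t_1)>0$. Since $e(t_2)\ge0$, we get $e>0$ on $[t_1,t_2)$. On $[t_2,c]$ the function $e$ is nonnegative and strictly convex, so it has at most one zero there. Thus $b(a)$ is unique, $b(a)>1$, and
\[
h\le\ell\ \text{ on }[0,c],\qquad h=\ell\ \text{ at }a\text{ and at }b(a).
\]

Let $\nu_a=\nu_{a,b(a)}$ and $\e_a=1-\int d\nu_a$. By \eqref{two}, $\nu_a\in\cp(\e_a)$ and $0<\e_a\le\e_0$. The function $\ell$ is a linear combination of $1,s,s^p$, in which the coefficient of $s$ is $h'(a)-\gamma pa^{p-1}<0$. So every $\nu$ on $[0,c]$ satisfying \eqref{mom} with $\e=\e_a$ has
\[
\int h\,d\nu\le\int\ell\,d\nu\le\int\ell\,d\nu_a=\int h\,d\nu_a .
\]
In particular $\int h\,d\nu_a$ depends only on $\e_a$.

It remains to show that $\e_a$ takes every value in $(0,\e_0]$. Since $\Gamma$ is continuous and its maximum point is unique, $b(a)$ and $\e_a$ are continuous in $a$. We examine the two ends of $[0,1)$.

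The derivative of $\Gamma(0,s)$ has the sign of $(s-1)^{p-1}+1-(p-1)s$. This concave function equals $2-p>0$ at $s=1$ and $(p-1)^{1-p}-(p-1)>0$ at $s=p'$. So $b(0)=c$, and $\e_a=\e_0$ at $a=0$.

On $[1,c]$ we have $D(s,1)\le CN(s)$ for some constant $C$, because $N(s)\ge N(c)(s-1)/(c-1)$. Since $\int N\,d\nu_a=0$ and $\nu_a$ has mass less than $1$, \eqref{two} gives $\kappa\e_a\le D(a,1)+C|N(a)|$. This tends to $0$ as $a\to1$, and the intermediate value theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $\e(\phi)\le\e_0$, the inequality follows from Lemma \ref{nec} and Theorem \ref{moment}.

Suppose that $\e(\phi)>\e_0$. The function $v\mapsto h(v^{1/p})$ is convex, since its derivative $\operatorname{sgn}(v-1)|1-v^{-1/p}|^{p-1}$ increases. Hence $h(s)\le1+As^p$ on $[0,c]$, where $A=((c-1)^p-1)/c^p$, with equality at $0$ and $c$. Therefore
\[
\Delta(\phi)\le1-\e(\phi)+A\le1-\e_0+A=\int h\,d\nu_{0,c}\le S(\e_0).
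\]

The sequences $(\phi_n)$ are provided by Theorem \ref{moment} and Lemma \ref{suf}. They show that the left side of \eqref{modulus} is at least $S(t)$ for all $t<\min\{\e,\e_0\}$. The conditions defining $\cp(t)$ are affine in $(\nu,t)$, so $S$ is concave by Theorem \ref{moment}. Hence the value of $S$ at $\min\{\e,\e_0\}$ is at most its limit from the left, and \eqref{modulus} follows. For $p\ge2$ we have seen that $S$ is non-decreasing.
\end{proof}

\section{The distance from the extremal profile}

In this section integrals without an indicated domain are over $(0,1]$. We have $\int g=f$, $\int g^p=F$ and $\ch g=cg$. The number $\Lambda$ is positive because $x^p/(x-1)$ decreases strictly on $(1,p']$. By Fubini's theorem, if $w$ is nonnegative or belongs to $L^p$, then
\begin{equation}\label{dual}
\int(\ch g)^{p-1}\,\ch w=\frac{c^p}\kappa\int\big(g^{p-1}-g(1)^{p-1}\big)w .
\end{equation}
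For $0\le\psi\in L^p(0,1]$ define
\[
J(\psi)=\frac{c^p}\kappa\int D(\psi,g)-\int D(\ch\psi,\ch g).
\]
If $\int\psi=f$ and $\int\psi^p=F$, then $\int D(\psi,g)=-p\int g^{p-1}(\psi-g)$. So \eqref{dual} with $w=\psi-g$ gives
\begin{equation}\label{J}
J(\psi)=B-\int(\ch\psi)^p .
\end{equation}
We shall bound $J$ from below. For $p\ge2$ we treat the functions above and below $g$ separately. We write
\[
k=\psi/g,\qquad y=\ch\psi/\ch g .
\]

\begin{lem}\label{above}
If $p\ge2$ and $g\le\psi\in L^p$, then $J(\psi)\ge\Lambda\int(\psi-g)^p$.
\end{lem}

\begin{proof}
The function $\Phi(s)=D(s,1)-(s-1)^p$ is nonnegative and convex on $[1,\infty)$. Since $y(t)$ is the mean of $k$ over $(0,t)$ with weight $g$, Jensen's inequality gives $\Phi(y)\,\ch g\le\ch(g\Phi(k))$. By Hardy's inequality and \eqref{dual},
\begin{align*}
\int D(\ch\psi,\ch g)&=\int\big(\ch(\psi-g)\big)^p+\int(\ch g)^p\Phi(y)\\
&\le(p')^p\int(\psi-g)^p+\frac{c^p}\kappa\int g^p\Phi(k).
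\end{align*}
As $D(\psi,g)=(\psi-g)^p+g^p\Phi(k)$, the lemma follows.
\end{proof}

The function $\Phi(s)=D(s,1)-|s-1|^p$ is not convex on $[0,1]$ when $p>2$, so the other case needs a different argument.

\begin{lem}\label{below}
If $p\ge2$ and $0\le\psi\le g$, then $J(\psi)\ge\Lambda\int(g-\psi)^p$.
\end{lem}

\begin{proof}
Here $k,y\in[0,1]$ and $J(\psi)=\frac{c^p}\kappa\int g^p\big(D(k,1)-\kappa D(y,1)\big)$. Put
\[
q=\frac p2\ge1,\qquad\beta=\frac{2(p-1)}p\ge1,\qquad r=\frac{1-\kappa}{1+\kappa},
\]
so that $1-\kappa=2r/(1+r)$. We proceed in four steps.

\emph{Step 1.} We have
\begin{equation}\label{Dlow}
D(a,b)\ge
\begin{cases}
\beta\,(b^q-a^q)^2,&0\le a\le b,\\
\beta\,\big(qb^{q-1}(a-b)\big)^2,&a\ge b\ge0.
\end{cases}
\end{equation}
The second bound follows from \eqref{taylor}, since $\beta q^2=p(p-1)/2$. For the first, take $b=1$ and $z=a^q$. Then $D(a,1)=z^2-1-p(z^{2/p}-1)$ vanishes at $z=1$ together with its derivative. Its second derivative is $2+2(1-2/p)z^{2/p-2}$, which is at least $2\beta$ on $(0,1]$.

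\emph{Step 2.} Let $U(x)=D(x,1)-\beta r(1-x^q)^2$. This function is $C^1$ on $[0,1]$, and it is nonnegative there by \eqref{Dlow}. Almost everywhere $ty'=(k-y)/c$, and $(tg^p)'=(1-\kappa)g^p/c$. Also $tg^p\to0$ as $t\to0$. Hence
\begin{equation}\label{null}
\int g^p\big[(1-\kappa)U(y)+U'(y)(k-y)\big]=c\,g(1)^pU(y(1))\ge0 .
\end{equation}

\emph{Step 3.} Put $V=1-y^q\ge0$ and $T=qy^{q-1}(y-k)$. A direct computation gives
\begin{align*}
Q&:=D(k,1)-\kappa D(y,1)-(1-\kappa)U(y)-U'(y)(k-y)\\
&\phantom{:}=D(k,y)+2\beta rVT+(1-\kappa)\beta rV^2 .
\end{align*}
Let $Z=y^q-k^q$ if $k\le y$, and let $Z=T$ if $k>y$. By the convexity of $x^q$ and \eqref{Dlow}, in both cases
\[
Z\le T,\qquad 0\le1-k^q\le V+Z,\qquad D(k,y)\ge\beta Z^2 .
\]
Therefore
\begin{align*}
\frac Q\beta&\ge Z^2+2rVZ+\frac{2r^2}{1+r}V^2
=r^2(V+Z)^2+(1-r^2)\Big(Z+\frac{rV}{1+r}\Big)^2\\
&\ge r^2(1-k^q)^2\ge r^2(1-k)^p .
\end{align*}
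Multiplying by $g^p$, integrating and using \eqref{null}, we get
\[
J(\psi)\ge\frac{c^p}\kappa\,\beta r^2\int(g-\psi)^p .
\]

\emph{Step 4.} Since $\kappa\Lambda/c^p=1-\kappa\theta^{-p}$, it remains to prove that $1-\kappa\theta^{-p}\le\beta r^2$. For $0\le x<1$ let $L_p(x)=p\log(1-x/p)-\log(1-x)$. Then $L_p(0)=0$ and
\[
L_p'(x)=\frac{(1-1/p)\,x}{(1-x)(1-x/p)}\le\beta L_2'(x),
\]
so $L_p\le\beta L_2$. At $x=1-\kappa$ we have $e^{-L_p}=\kappa\theta^{-p}$ by \eqref{const}, and $e^{-L_2}=1-r^2$. Bernoulli's inequality now gives $\kappa\theta^{-p}\ge(1-r^2)^\beta\ge1-\beta r^2$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\psi=\phi^*$. By Theorem \ref{symm} and \eqref{J}, $B-\int_X(\cm\phi)^pd\mu\ge J(\psi)$.

Suppose that $p\le2$. Lemma \ref{D} iii) and Jensen's inequality give $D(\ch\psi,\ch g)^{1/p}\le\ch\big(D(\psi,g)^{1/p}\big)$. By Hardy's inequality,
\[
\int D(\ch\psi,\ch g)\le(p')^p\int D(\psi,g).
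\]
This proves \eqref{C2}, and \eqref{C3} follows from Lemma \ref{D} ii).

Suppose that $p\ge2$. Put $\psi_1=\max\{\psi,g\}$ and $\psi_2=\min\{\psi,g\}$. Then $D(\psi,g)=D(\psi_1,g)+D(\psi_2,g)$. Since $\ch\psi_2\le\ch\psi\le\ch\psi_1$, and $D\ge0$ is convex in its first variable,
\[
D(\ch\psi,\ch g)\le D(\ch\psi_1,\ch g)+D(\ch\psi_2,\ch g).
\]
Thus $J(\psi)\ge J(\psi_1)+J(\psi_2)$, and \eqref{C1} follows from Lemmas \ref{above} and \ref{below}.

We turn to the sharpness of $\Lambda$. Fix $0<\eta<F-f^p$, and let $g_\eta$ be the profile $g$ corresponding to the pair $(f,F-\eta)$. Put
\[
w_n(t)=(\eta/n)^{1/p}\,t^{-(1-1/n)/p},\qquad\psi_n=g_\eta+w_n .
\]
The functions $\psi_n$ are decreasing. We have $\int w_n^p=\eta$ and $\ch w_n=c_nw_n$ with $c_n\to p'$. Moreover $w_n\to0$ pointwise and weakly in $L^p$. So $\int\psi_n\to f$, and the Brezis--Lieb lemma \cite{BL} gives
\begin{gather*}
\int\psi_n^p\to F,\qquad\int(\ch\psi_n)^p\to B(f,F-\eta)+(p')^p\eta,\\
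\int|\psi_n-g|^p\to\int|g_\eta-g|^p+\eta,\qquad\int D(\psi_n,g)\to\int D(g_\eta,g)+\eta .
\end{gather*}
By Theorem \ref{symm}, Lemma \ref{fix} and the fact that rearrangement is a contraction in $L^p$, there are admissible $\phi_n$ with
\[
\|\phi_n^*-\psi_n\|_p\to0,\qquad\int_X(\cm\phi_n)^pd\mu-\int(\ch\psi_n)^p\to0 .
\]
If \eqref{C1} or \eqref{C2} holds with a constant $\Lambda'>0$ in place of $\Lambda$, it follows that
\[
\Lambda'\eta\le B(f,F)-B(f,F-\eta)-(p')^p\eta .
\]
Implicit differentiation of the equation for $c$ gives $\partial B/\partial F=c^p/\kappa$. Dividing by $\eta$ and letting $\eta\to0$, we obtain $\Lambda'\le\Lambda$.

Finally we show that the exponent in \eqref{C3} is optimal. Choose nonzero $v,w\in C_c^1(0,1)$ with
\[
\int v=\int w=\int g^{p-1}v=0,\qquad\int g^{p-1}w\ne0 .
\]
By the implicit function theorem, for small $\sigma$ there is $z(\sigma)=o(\sigma)$ such that $\psi_\sigma=g+\sigma v+z(\sigma)w$ has $\int\psi_\sigma^p=F$. This function is positive and decreasing, and has integral $f$. We have $\|\psi_\sigma-g\|_p\sim|\sigma|\,\|v\|_p$, whereas
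\[
J(\psi_\sigma)\le\frac{c^p}\kappa\int D(\psi_\sigma,g)=O(\sigma^2).
\]
By Theorem \ref{symm} and \eqref{J}, there are admissible $\phi$ with $\phi^*=\psi_\sigma$ and $\e(\phi)=O(\sigma^2)$. This completes the proof.
\end{proof}

\end{document}
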